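# Decoding time crystals from primordial spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inflationary time crystal (TC) has been found numerically to imprint periodic oscillations on the primordial spectrum. We solve the relation between the two exactly, for modulations of any amplitude and frequency. Smooth periodic profiles of the Mukhanov-Sasaki pump field correspond one-to-one to smooth positive log-periodic spectra. The inverse map is given by a convergent series, and profile and spectrum obey an exact Parseval-type sum rule. As a result, the tensor spectrum of a TC always oscillates and determines its expansion history. The scalar spectrum always oscillates if the stabilizing coupling is proportional to $H$. With a general periodic coupling, however, any limit cycle can stably produce any scalar shape with its period, including an exactly flat one.

***Introduction*** – A time crystal (TC) breaks time translations spontaneously to a discrete subgroup [1]. Its cosmological version, due to Bains, Hertzberg and Wilczek [2], is a limit cycle of a scalar field in an expanding universe. The cycle violates the null energy condition and has a gradient instability [2,3], which higher-derivative operators can remove [4].

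In Ref. [5], Li and Piao stabilized an inflationary TC with the operator $\delta K\delta g^{00}$ and computed its scalar spectrum numerically for several parameter values. They concluded that the spectrum must oscillate and that its pattern encodes the crystal. Log-periodicity follows from the discrete symmetry, as in resonant inflation [6]. Symmetry does not tell us whether the oscillation can vanish, whether two crystals can share a spectrum, or which patterns can occur.

These are inverse problems. Inverse formulas are known to second order in the general slow-roll expansion [7]. Habib, Heitmann and Jungman related the spectrum to a Jost function [8], and the resulting scattering problem has been inverted numerically [9] and in the Born approximation [10]. That theory requires the effective potential to differ from a centrifugal term by a function with finite first moment. For a TC this moment diverges at both early and late times. Exact trace identities were recently applied to asymptotically static universes [11], where the particle spectrum does not determine the history.

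In this work we solve the inverse problem of the TC without any expansion, and use the solution to decide when the conclusions of Ref. [5] hold. We adapt four classical tools: the reproducing kernels of Krein and de Branges [12], the Marchenko equation [13], the Helson-Szegő estimate [14], and the strong Szegő theorem for Krein systems [15]. The last is the model for our sum rule, although both of its sides are infinite for a TC.

***A stable TC and its profile*** – The background of Refs. [2,5] follows from $\mathcal L=M_P^2R^{(4)}/2+P(X,\phi)$, with $X=-(\nabla\phi)^2$ and

$$P=\frac{\beta\phi^2-1}{2}X+\frac{X^2}{4}-\Lambda-\frac{(\alpha\phi^2-1)^2}{4\alpha}.\tag{1}$$

Here $3M_P^2H^2=\rho=2XP_X-P$ and $\epsilon=-\dot H/H^2=\dot\phi^2P_X/(M_PH)^2$. By a limit cycle we mean a nonconstant solution of period $T$ on which $H>0$ and $\rho_X>0$, as for the attractors in those papers. We write $L=\int_0^TH\,dt$ and $\lambda=e^L$.

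The operator $-\frac12m_3^3(t)\,\delta K\delta g^{00}$ leaves the background unchanged. It gives the quadratic Lagrangian $a^3Q_s[\dot\zeta^2-c_s^2(\partial\zeta)^2/a^2]$, with

$$Q_s=M_P^2\left[3(H\ell-1)^2+\Sigma\ell^2\right],\qquad Q_sc_s^2=M_P^2\,(\dot\ell+H\ell-1),\tag{2}$$

where $1/\ell=H-m_3^3/(2M_P^2)$ and $\Sigma=\dot\phi^2\rho_X/M_P^2\ge0$. (Eq. (9) of Ref. [5] is printed with an extra factor of 4. The values of $Q_s$ and $c_s$ quoted there agree with (2).) We call the TC stable if $\ell$ is smooth and $T$-periodic and both expressions in (2) are positive.

Define the comoving sound horizon and the pump field by

$$r=\int_t^\infty\frac{c_s\,dt'}{a},\qquad y=a\sqrt{2Q_sc_s}.$$

For tensor modes, with both polarizations counted, take $c_s=1$ and $y=M_Pa/\sqrt8$ instead. One period sends $(r,y)$ to $(r/\lambda,\lambda y)$, so

$$y=\frac{e^{h(s)}}{r},\qquad s=\ln r,\qquad h(s+L)=h(s).\tag{3}$$

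We call the smooth function $h$ the profile of the TC. With $'=\partial_r$, the Bunch-Davies mode is $\zeta(r,k)/\sqrt{2k}$, where

$$(y^2\zeta')'+k^2y^2\zeta=0,\qquad e^{-ikr}y\zeta\to1\quad(r\to\infty).\tag{4}$$

The observable spectrum is set by the frozen value $\zeta_0(k)=\zeta(0,k)$:

$$\mathcal P(k)=\frac{|F(k)|^2}{4\pi^2},\qquad F=-ik\,\zeta_0 .\tag{5}$$

Part 1 of the Appendix shows that $F$ is analytic for $\mathrm{Im}\,k>0$, and continuous and nonzero for $\mathrm{Im}\,k\ge0$, $k\ne0$. It is smooth along rays, positive on the imaginary axis, and obeys $F(\lambda k)=F(k)$. Hence $F$ and $1/F$ are bounded, and $\ln F$ has a Fourier series in $\ln(-ik)$. Matching its real part to (5) gives, with $\omega_n=2\pi n/L$,

$$\ln(4\pi^2\mathcal P)=\sum_{n\in\mathbb Z}b_nk^{i\omega_n},\qquad \ln F=\sum_{n\in\mathbb Z}\frac{b_n\,(-ik)^{i\omega_n}}{2\cosh(\pi\omega_n/2)}.\tag{6}$$

***Decoding the oscillatory patterns*** – The next three results hold for every smooth periodic profile.

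**(A) The spectrum determines the profile.** Let $D_0(r)=\int_0^rdx/y^2$. Then

$$\frac1{D_0(r)}=\min_{G(0)=1}\int_0^\infty|G(k)|^2\,d\nu,\qquad d\nu=\frac{k^2\,dk}{2\pi^3\,\mathcal P(k)}.\tag{7}$$

The minimum runs over even entire functions $G$ of exponential type at most $r$ with $kG\in L^2(\mathbb R)$. These are the Fourier transforms of spherical windows of radius $r$.

To prove (7), let $D(r,k)$ be the decaying solution of the mode equation, with $D\to0$ and $y^2D'\to1$ as $r\to0$. It is even and entire in $k$, of type at most $r$ (Appendix, Part 1), and $D(r,0)=D_0(r)$. For real $k$, comparing Wronskians gives

$$D=\frac{\zeta_0(-k)\,\zeta(r,k)-\zeta_0(k)\,\zeta(r,-k)}{2ik}.$$

This is $O(k^{-2})$ at large $k$, so $D$ is itself a window. Since $d\nu=2\,dk/(\pi|\zeta_0|^2)$, every window satisfies

$$\int_0^\infty GD\,d\nu=\frac1{\pi i}\,\mathrm{PV}\!\!\int_{-\infty}^{\infty}G(k)\frac{\zeta(r,k)}{\zeta_0(k)}\frac{dk}{k}=G(0).\tag{8}$$

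In the last step we closed the contour in the upper half-plane. The large arc vanishes because $kGe^{ikr}\to0$ uniformly there, by the Paley-Wiener theorem and the Riemann-Lebesgue lemma. The small arc gives $G(0)$ because $\zeta/\zeta_0\to1$ as $k\to0$.

Taking $G=D$ gives $\int D^2d\nu=D_0$. The Cauchy-Schwarz inequality applied to (8) now gives (7), with minimizer $D/D_0$. The profile follows from $y^{-2}=D_0'$.

Eq. (7) is monotonic and homogeneous in $\mathcal P$. Any two crystals therefore obey the stability bound

$$\sup_r\left|\ln(D_0/\tilde D_0)\right|\le\sup_k\left|\ln(\mathcal P/\tilde{\mathcal P})\right|,\tag{9}$$

which is saturated by a constant rescaling of $y$. Also, the shift $h(s)\to h(s+c)$ sends $\mathcal P(k)$ to $\mathcal P(e^{-c}k)$, so uniqueness implies that profile and spectrum have exactly the same periods. In particular, $\mathcal P$ is flat if and only if $h$ is constant.

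**(B) Every smooth positive spectrum with $\mathcal P(\lambda k)=\mathcal P(k)$ comes from a profile.** Build $F$ from (6), and let

$$\Omega(x)=-\frac1{2\pi}\int_{-\infty}^\infty\frac{F(-k)}{F(k)}e^{ikx}\,dk\qquad(x>0),$$

in the sense of distributions. Let $\Gamma_r$ be the operator on $L^2(0,\infty)$ with kernel $\Omega(2r+\xi+\xi')$. We show in Part 2 of the Appendix that

$$\|\Gamma_r\|\le\frac{\mathcal P_{\max}-\mathcal P_{\min}}{\mathcal P_{\max}+\mathcal P_{\min}}<1.\tag{10}$$

The Neumann series for

$$B(r,\xi)+(\Gamma_rB)(r,\xi)=-\Omega(2r+\xi)\tag{11}$$

thus converges however large the oscillation is. We show there also that the required pump field is

$$\frac1{y(r)}=\left|\lim_{k\to0}\frac{\mathrm{Im}\big[\overline{F(k)}f(r,k)\big]}{k}\right|,\qquad f=e^{ikr}\Big(1+\int_0^\infty B\,e^{ik\xi}d\xi\Big).\tag{12}$$

**(C) Profile and spectrum obey an exact sum rule.** With $h_s=dh/ds$ and $\langle\cdot\rangle$ the average over one period,

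$$\boxed{\;\langle h_s^2\rangle=\frac1\pi\sum_{n\ge1}\omega_n\tanh\frac{\pi\omega_n}{2}\,|b_n|^2\;}\tag{13}$$

The proof is in Part 3 of the Appendix. To first order in the Fourier coefficients $h_n$ of the profile, one has $|b_n|^2=2\pi\omega_n\coth(\pi\omega_n/2)|h_n|^2$, and (13) reduces to Parseval's identity. At higher orders the harmonics mix, but all corrections cancel in the sum.

Since $u\tanh u$ is increasing and at most $u^2$ for $u>0$, Eq. (13) implies

$$\frac{\omega_1}{2\pi}\tanh\frac{\pi\omega_1}{2}\;\mathrm{Var}(\ln\mathcal P)\le\langle h_s^2\rangle\le\frac14\Big\langle\Big(\frac{d\ln\mathcal P}{d\ln k}\Big)^2\Big\rangle .\tag{14}$$

The right inequality is a minimum signal for a given modulation. The left one is a maximum. By (B) it is attained at every amplitude, by taking $\ln\mathcal P$ sinusoidal in $\ln k$.

***When the spectrum must oscillate*** – We return to an arbitrary limit cycle of (1). The physical horizon $R=ar$ obeys

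$$\dot R=HR-c_s,\tag{15}$$

and the scalar profile is $e^{2h}=2Q_sc_sR^2$.

The cycle has a turning point $t_*$, where $\dot\phi=0$. There $\ddot\phi\ne0$, since otherwise the point would be an equilibrium of a regular autonomous system. Moreover $P_X=\rho_X>0$ at $t_*$. Hence both $\epsilon$ and $\Sigma/H^2$ have a double zero at $t_*$, with positive second derivative.

**(D) The tensor spectrum always oscillates, and it determines $H(t)$.** By (A) it fixes $a(r)$. Then $dt=-a\,dr$ fixes $H(t)$ up to the origin of time, and with it the density and pressure around the cycle. A flat spectrum would require $a\propto1/r$, that is $\epsilon\equiv0$, which fails near $t_*$.

**(E) If $m_3^3=xM_P^2H$ with constant $x$, the scalar spectrum of every stable TC oscillates.** This is the coupling chosen in Ref. [5]. Eq. (2) becomes

$$Q_s=M_P^2\frac{3x^2+4\Sigma/H^2}{(2-x)^2},\qquad Q_sc_s^2=M_P^2\frac{x+2\epsilon}{2-x}.$$

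Stability at $t_*$ requires $0<x<2$. Both functions therefore have zero first derivative and positive second derivative at $t_*$, and $\dot c_s=\dot H=0$ there.

Suppose the spectrum were flat. By (A), $R\propto(Q_s\cdot Q_sc_s^2)^{-1/4}$, so $\dot R=0$ and $\ddot R<0$ at $t_*$. But (15) gives $\ddot R=\dot HR+H\dot R-\dot c_s=0$, a contradiction. This proves the oscillation seen in Ref. [5] for all $\alpha,\beta,\Lambda,x$ that admit a stable cycle.

**(F) With a general $m_3^3(t)$, every limit cycle produces every scalar shape.** Let $\mathcal P_*$ be smooth and positive, with $\mathcal P_*(\lambda k)=\mathcal P_*(k)$. In units $M_P=1$, we show that for every sufficiently large $K_0$ there is a smooth periodic $m_3^3$ for which the TC is stable, $c_s<1$, and the scalar spectrum is exactly $\mathcal P_*/(2K_0)$.

Let $h_*$ be the profile of $\mathcal P_*$, given by (B). Define

$$K=K_0\,e^{2h_*(\ln(R/a))},\qquad q=3(H-1/\ell)^2+\Sigma .$$

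At fixed $(\ell,R)$ both are $T$-periodic, and $Q_s=q\ell^2$. It suffices to find a positive periodic solution, with $q>0$, of

$$\dot\ell=1-H\ell+\frac{K^2}{q\ell^2R^4},\qquad \dot R=HR-\frac{K}{q\ell^2R^2}.\tag{16}$$

Indeed, the first equation and (2) give stability and $c_s=K/(Q_sR^2)$. The second then identifies $R/a$ with $r$, so that $e^{2h}=2K_0e^{2h_*}$.

Put $\ell=K_0^2u$ and $R=v/K_0$. For periodic functions, (16) is equivalent to

$$u^3(t)=3\int_{-\infty}^t\frac{a^3(t')}{a^3(t)}\Big[\frac{u^2}{K_0^2}+\frac{e^{4h_*}}{qv^4}\Big]dt',\qquad v^3(t)=3\int_t^\infty\frac{a^3(t)}{a^3(t')}\frac{e^{2h_*}}{qu^2}\,dt'.\tag{17}$$

For $N\ge1$, consider continuous periodic pairs with $N^{-10}\le u\le N^{10}$ and $N^{-7}\le v\le N^7$. Take $K_0^2\ge\max(1,2N^{10}/H_{\min})$. Then $q$ lies between $3H_{\min}^2/4$ and $3H_{\max}^2+\Sigma_{\max}$. Each kernel in (17), including the factor 3, has total weight between $1/H_{\max}$ and $1/H_{\min}$.

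The right sides of (17) therefore lie in $[N^{-28}/C,\,CN^{28}]$ and $[N^{-20}/C,\,CN^{20}]$, with $C\ge1$ independent of $N$ and $K_0$. For $N=C$, their cube roots map this closed convex set continuously into itself. The images have uniformly bounded derivatives, so Schauder's theorem gives a fixed point. It is smooth by (16), and $c_s=e^{2h_*}/(K_0qu^2v^2)<1$ for large $K_0$. This proves (F).

In the regime of Ref. [5], a small change of coupling is enough to erase the signal. Let $\varepsilon=\max_t(|H/H_0-1|+\Sigma/H_0^2)$ for a constant $H_0$, and take the constant $K=1/(3H_0^2)$. At $\varepsilon=0$, Eq. (16) has the equilibrium $(\ell,R)=(4/3,1)/H_0$, with Jacobian

$$J=H_0\begin{pmatrix}-3&-4/3\\6&3\end{pmatrix}.$$

Its eigenvalues are $\pm H_0$. Thus $d/dt-J$ has an inverse on periodic functions that is bounded independently of $T$. For small $\varepsilon$, the contraction principle gives a periodic solution within $O(\varepsilon)$ of the equilibrium. Restoring $M_P$,

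$$m_3^3=\left[\tfrac12+O(\varepsilon)\right]M_P^2H,\qquad c_s=1+O(\varepsilon),\qquad \mathcal P_\zeta\equiv\frac{3H_0^2}{8\pi^2M_P^2}.\tag{18}$$

Thus the coupling $x=1/2$ of Ref. [5] lies within $O(\varepsilon)$ of a stable one whose scalar spectrum is exactly flat.

***Discussion*** – A primordial spectrum contains exactly the information in the profile $h$. For tensors this is the full expansion history of the TC. For scalars the profile mixes the limit cycle with the operator that stabilizes it. Histories with a common scalar spectrum are known in ordinary inflation [16], and (F) shows that for a TC the degeneracy is as large as the symmetry allows. Unless $m_3^3(t)$ is specified, the shape of the scalar spectrum constrains only the number of e-folds per cycle.

Like Ref. [5], we have taken the quadratic action as given. We have not addressed its covariant completion through $\dot\phi=0$, or strong coupling, which may restrict the small sound speeds used in (F). A comparison with data would also need the slow drift that produces a tilt and ends inflation. Results (A)–(C) use only Eq. (3), so they apply to any exactly periodic inflationary background with this mode equation.

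## Appendix

We use $c=\hbar=1$ and write $A=-y'/y=(1-h_s)/r$ and $W=y''/y=A^2-A'$. Subscripts $r$ and $k$ denote derivatives.

**1. Mode functions.** Let $\mathrm{Im}\,k\ge0$, $k\ne0$. The function $\mu=e^{-ikr}y\zeta$ obeys $\mu''+2ik\mu'=W\mu$, or

$$\mu=1+\int_r^\infty\frac{e^{2ik(x-r)}-1}{2ik}\,W\mu\,dx .\tag{19}$$

Since $r^2W$ is smooth and periodic in $\ln r$, iteration converges and gives $|\mu-1|\le e^{C/|kr|}-1$. The solution is analytic for $\mathrm{Im}\,k>0$, continuous up to real $k\neq0$, and real for imaginary $k$. It obeys $\mu(\lambda r,k/\lambda)=\mu(r,k)$.

The function $\mu(r/\sigma,\sigma k)$ solves (19) with the potential $\sigma^{-2}W(r/\sigma)$, all of whose $\sigma$-derivatives are $O(r^{-2})$. Hence $\mu$ is smooth along rays in $k$, and $k\mu_k-r\mu_r=O(|kr|^{-1})$ at large $|kr|$. Integrating $\mu_r=-\int_r^\infty e^{2ik(x-r)}W\mu\,dx$ by parts gives $r\mu_r=O(|kr|^{-1})$. For $j=\ln\mu$, Eq. (19) then gives, as $|kr|\to\infty$,

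$$j=\frac{i}{2k}\int_r^\infty W\,dx+O(|kr|^{-2}),\qquad rj_r,\ kj_k=O(|kr|^{-1}).\tag{20}$$

The decaying mode and its momentum $\varphi=y^2D'$ solve $D'=\varphi/y^2$ and $\varphi'=-k^2y^2D$, starting from $(D,\varphi)=(0,1)$. The $n$th term in the iteration for $\varphi$ is bounded by $|Ckr|^{2n}/(2n+1)!$, so both functions are entire in $k^2$. The vector $(kyD,\varphi/y)$ obeys a linear system whose matrix has norm at most $|k|+|A|$. Gronwall's inequality, started at $r=1/|k|$, bounds its growth by $|kr|^Ce^{|k|r}$. Thus $D$ has type at most $r$.

The Wronskian $\zeta_0=\zeta\varphi-y^2\zeta'D$ is independent of $r$, and

$$(y^2\zeta'/\varphi)'=-k^2y^2\zeta_0/\varphi^2 .$$

Integrating from a fixed small radius gives $\zeta'=O(r)$ and $\zeta=\zeta_0+O(r^2)$. These estimates are uniform for $1\le|k|\le\lambda$ and persist under $k\partial_k$. The scaling of $\mu$ extends them to all $k$ and gives $F(\lambda k)=F(k)$.

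To exclude zeros, use

$$y^2\,\mathrm{Im}(\bar\zeta\zeta')=k\quad(k\text{ real}),\qquad y^2\bar\zeta\zeta'=-\int_r^\infty y^2\left(|\zeta'|^2-k^2|\zeta|^2\right)dx\quad(\mathrm{Im}\,k>0).$$

In the second case $k^2\notin[0,\infty)$. Neither right side can therefore vanish, or tend to zero as $r\to0$. This gives $\mu\ne0$. It also gives $\zeta_0\ne0$, since otherwise $\zeta\propto D$ and the left sides would be $O(r^3)$.

It follows that $\mu$ and $F$ are positive for imaginary $k$, where we take their logarithms real. As $|kr|\to0$,

$$j=h(\ln r)-\ln(-ikr)+\ln F(k)+O(|kr|),\tag{21}$$

and the error keeps its order under $r\partial_r$ and $k\partial_k$.

**2. Proof of (B).** Here $\mathsf H^p$ denotes the Hardy space of the upper half-plane. The series (6) converges absolutely there, so $F^{\pm1}\in\mathsf H^\infty$.

The function $S=F(-k)/F(k)$ obeys $|S^{(n)}|\le C_n|k|^{-n}$, so its Fourier transform is smooth away from the origin. Also $S(-k)=\overline{S(k)}$ and $S(\lambda k)=S(k)$. Hence $\Omega$ is real, $\Omega(\lambda x)=\Omega(x)/\lambda$, and $\Omega^{(n)}=O(x^{-1-n})$.

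For $g\in L^2(0,\infty)$ let $\hat g=\int_0^\infty g\,e^{ik\xi}d\xi\in\mathsf H^2$. Then

$$(\Gamma_rg)(\xi)=-\frac1{2\pi}\int S\,e^{2ikr}\hat g\,e^{ik\xi}\,dk\qquad(\xi>0).$$

Subtracting $c/F^2\in\mathsf H^\infty$ from $S$ does not change this integral. Thus $\|\Gamma_r\|\le\sup_k\big|1-c/|F|^2\big|$, and optimizing the constant $c$ gives (10).

The $r$-derivatives of $\Gamma_r$ are Hilbert-Schmidt. By (11), $B$ is therefore smooth, with all derivatives in $L^2(d\xi)$. Uniqueness gives $B(\lambda r,\lambda\xi)=B(r,\xi)/\lambda$. Apply $\partial_r^2-2\partial_r\partial_\xi$ to (11) and integrate by parts once:

$$(1+\Gamma_r)(B_{rr}-2B_{r\xi})=-\widetilde W\,\Omega(2r+\xi),\qquad \widetilde W=-2B_r(r,0).$$

Hence $B_{rr}-2B_{r\xi}=\widetilde WB$, and $f$ in (12) obeys $f''+k^2f=\widetilde Wf$, with $r^2\widetilde W$ periodic in $\ln r$. Since $\|B\|_{L^2}=O(r^{-1/2})$, the function $\tilde\mu=1+\hat B$ tends to 1 at large $r$ for $\mathrm{Im}\,k>0$. It is thus the solution of (19) with potential $\widetilde W$.

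For real $k$ define the odd, purely imaginary function

$$\chi=F(-k)f(r,k)-F(k)f(r,-k).$$

Then $E=e^{ikr}\chi/F$ equals $Se^{2ikr}\tilde\mu(k)-\tilde\mu(-k)$, and (11) states that $\int Ee^{ik\xi}dk=0$ for $\xi>0$. Hence $E/(k+i)\in\mathsf H^2$, and so $e^{ikr}\chi/(k+i)\in\mathsf H^2$. The Fourier support of $\chi$ thus lies in $[-r,\infty)$, and by oddness in $[-r,r]$. So $\chi$ is entire of type at most $r$. It is bounded on the real axis, so $e^{ikr}\chi\in\mathsf H^\infty$.

Put $\psi=\chi/(2ik)$ and $\theta(r)=\psi(r,0)$. For real $k\ne0$, $\psi$ solves the same equation as $f$. A solution depends analytically on $k$ and on its values at two nearby radii, so this extends smoothly through $k=0$. We obtain $\theta''=\widetilde W\theta$ and $\theta(\lambda r)=\lambda\theta(r)$.

Suppose $\theta(r)=0$ for some $r$. Then $\chi=O(k^3)$, so $e^{ikr}\chi/k^2\in\mathsf H^1\cap\mathsf H^2$. Its product with $\tilde\mu/F$ lies in $\mathsf H^1$ and has zero integral. Taking the even part of the integrand,

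$$0=\int\frac{\chi f}{k^2F}\,dk=-\frac12\int\frac{|\chi|^2}{k^2|F|^2}\,dk .$$

This is impossible, because $\chi=2i|F|\sin(kr-\arg F)+o(1)$ at large $k$, with $\arg F$ bounded. So $\theta$ has no zeros, and $y=1/|\theta|$ has the form (3).

It remains to compute the spectrum of this $y$. Up to an overall sign, $\zeta=(\theta f'-\theta'f)/(ik)$ solves (4). Scaling gives $\psi/\theta=1+O(k^2r^2)$, with derivative $O(k^2r)$. Hence $\varphi=\psi/\theta$ and $D=-\theta^2\varphi'/k^2$. Therefore

$$\zeta_0=\zeta\varphi-y^2\zeta'D=\frac{f'\psi-f\psi'}{ik}=\frac{iF}{k},$$

where the last Wronskian is evaluated at $r\to\infty$. By (5), the spectrum is the prescribed one.

**3. Proof of (C).** For $k>0$ write $j=U+iY$ and $\vartheta=\mathrm{Im}\ln F$. By (6), $\vartheta$ has zero mean in $\ln k$. We evaluate

$$\mathcal I=2\int_1^\lambda dr\int_0^\infty U_kY_r\,dk$$

in two ways.

First, the Wronskian condition gives $Y_r=k(e^{-2U}-1)$. Integration by parts yields

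$$2\int_0^\infty U_kY_r\,dk=\int_0^\infty(e^{-2U}-1+2U)\,dk=\mathrm{Re}\int_0^\infty\Psi\,dk,\qquad \Psi=\frac{j_r+A}{ik}+2j .$$

The function $\Psi$ is analytic and real on the imaginary axis. By (21) it is $O(|\ln k|)$ near zero, and by (20) it equals $(i/k)\int_r^\infty A^2dx+O(k^{-2})$ at infinity. Rotate the contour to the imaginary axis. Only the large arc contributes to the real part, and it gives $\frac\pi2\int_r^\infty A^2dx$. Since $r\int_r^\infty A^2dx$ is periodic in $\ln r$, integrating by parts in $r$ gives

$$\mathcal I=\frac\pi2\int_1^\lambda rA^2\,dr=\frac{\pi L}{2}\left(1+\langle h_s^2\rangle\right).\tag{22}$$

Second, restrict the integral to $k>\delta$ and write

$$2U_kY_r=\mathrm{Im}(j_rj_k)+\partial_k(UY_r)-\partial_r(UY_k).$$

In the first term we rotate the contour again. The imaginary axis gives no imaginary part, and the large arc vanishes by (20). On the arc from $\delta$ to $i\delta$, $j_r=-A+O(\delta)$ and $kj_k$ is bounded. This arc gives $A\,Y(r,\delta)+o(1)=A[\pi/2+\vartheta(\delta)]+o(1)$. As $\int_1^\lambda A\,dr=L$, the first term contributes $\pi L/2+L\vartheta(\delta)+o(1)$.

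The second term contributes $O(\delta\ln\delta)$, by (20) and (21).

For the third term, the scaling $j(\lambda,k)=j(1,\lambda k)$ cancels the two boundaries except over one period in $k$. By (21) it contributes

$$\int_\delta^{\lambda\delta}U\,dY\Big|_{r=1}=\int_\delta^{\lambda\delta}(\ln|F|-\ln k)\,d\vartheta+o(1)=\oint\ln|F|\,d\vartheta-L\vartheta(\delta)+o(1),$$

where $\oint$ runs over one period.

The terms $L\vartheta(\delta)$ cancel. Letting $\delta\to0$ and comparing with (22),

$$\oint\ln|F|\,d\vartheta=\frac{\pi L}{2}\langle h_s^2\rangle .\tag{23}$$

Finally, (6) gives

$$\ln|F|=\frac12\sum_nb_nk^{i\omega_n},\qquad \frac{d\vartheta}{d\ln k}=\frac12\sum_n\omega_n\tanh\frac{\pi\omega_n}{2}\,b_nk^{i\omega_n}.$$

The left side of (23) is therefore $\frac L2\sum_{n\ge1}\omega_n\tanh(\pi\omega_n/2)|b_n|^2$, which proves (13).
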